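\documentclass{amsart}
\usepackage{amssymb,amsmath,times}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\del}{\backslash}
\DeclareMathOperator{\cl}{cl}

\title[The large excluded minors for positroids]{A characterization of
  the large excluded minors for the class of positroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{positroid, excluded minor, flacet, circular-ones property}

\begin{document}

\begin{abstract}
  The class of positroids is minor-closed, but rank three is the only
  rank in which its excluded minors have been determined.  For every
  $r$, we characterize the excluded minors of rank $r$ that have at
  least $4r-2$ elements, and so all but finitely many of them.  They are
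  the critical wreaths: apart from one set of clones, the elements lie
  on a circle, the flacets give arcs that cover the circle, and each
  deletion or contraction breaks the cover.  The bound $4r-2$ is sharp
  for every $r\geq 3$.  We deduce that, in each rank, all but finitely
  many excluded minors are principal extensions of positroids, and that
  these are described by a finite automaton.
\end{abstract}

\maketitle

\section{Introduction}

A matroid is a \emph{positroid} if its elements can be ordered so that
they are represented by the columns of a real matrix of full row rank
with no negative maximal minor.  Such an order is a \emph{positroid
  order}.  Its cyclic shifts are also positroid orders, so we treat it
as a cyclic order.  Positroids go back to Blum \cite{blum} and
Postnikov \cite{post}.  They form a class that is closed under minors
and duality \cite{ARW,blum}, which raises the problem of finding the
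excluded minors for this class.  Below, ``excluded minor'' always refers
to this class.

Blum \cite[Corollary 4.12]{blum} solved the problem in rank three, where
the list is already infinite.  Bonin \cite[Section 5]{bonin} constructed
many infinite families of higher rank.  Park \cite{park} found more
while classifying the paving matroids that are minor-minimal outside the
subclass of interval positroids.  As far as we know, there has been no
description of all, or all but finitely many, of the excluded minors of
any rank greater than three.  We give such a description in every rank.

A \emph{flacet} of a connected matroid $M$ on $E$ is a set $F$ with
$2\leq |F|\leq |E|-2$ for which $M|F$ and $M/F$ are connected.  Flacets
are flats, and they give the nontrivial facets of the base polytope
\cite{FS}.  We start from a result of Ardila, Rinc\'on, and Williams
\cite{ARW}, in the form given in \cite[Theorem 1.2]{bonin}.

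\begin{thm}\label{thm:arw}
  A cyclic order on the ground set of a connected matroid is a positroid
  order if and only if every flacet is a cyclic interval.
\end{thm}

To see how this can fail, take a closed chain of $3$-point lines in a
plane and add a point $f$ freely.  The lines force the other points into
a circle, and leave no place on it for $f$.  A \emph{wreath} is the
general form of this example.  Apart from one set of clones, its
elements lie on a circle; each flacet or its complement is an arc of the
circle; and the arcs cover the circle, although no two do.  A wreath is
\emph{critical} if, whenever an element is deleted or contracted, the
arcs that are lost leave room for the clones.  (See Definition
\ref{dfn:wreath}.)  This condition refers to one fixed order and to the
connectivity of the matroids $M|F$ and $M/F$.  Our main result, Theorem
\ref{thm:main}, includes the following statement.

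\begin{quote}
  \emph{A matroid of rank $r$ with at least $4r-2$ elements is an
    excluded minor for the class of positroids if and only if it is a
    critical wreath.}
\end{quote}

\noindent
For each $r\geq 3$, this is false with $4r-3$ in place of $4r-2$.  By
duality, the result covers all excluded minors on $n$ elements except
those whose rank is between $(n+3)/4$ and $(3n-3)/4$.  We do not
classify all excluded minors in that range.  There we show only that
each one is a critical wreath or has at most four flacets that by
themselves rule out every order.

The proof uses Tucker's theorem on families of intervals \cite{tucker}.
Park \cite{park} used a result of that kind for paving matroids, and his
cyclic families and those in \cite[Section 5]{bonin} are the precursors
of wreaths.  In a paving matroid, no flacet contains another.  In
general, flacets are nested, and one that is lost in a minor may be
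replaced by its pieces; much of our work goes into controlling this.

Section \ref{sec:wreath} treats wreaths, and Section \ref{sec:main}
proves the main result.  In Section \ref{sec:rank} we show that each
excluded minor of rank $r$ with at least $8r^2$ elements is a principal
extension of a positroid, and we deduce that the excluded minors of each
rank have an effective finite description.  Section \ref{sec:examples}
gives examples that mark the limits of the main result.  The next
section gathers the tools that we need.  Our matroid notation is that of
Oxley \cite{oxley}.

\section{Background}

Throughout, $M$ is a matroid of rank $r$ on a set $E$ of $n$ elements.
A set $X$ is \emph{connected} if $M|X$ is.  We use the following facts
without comment.  Elements that are in one component of a minor of $M$
are in one component of $M$.  If $C$ is a circuit, then $C-U$ is a union
of circuits of $M/U$.  In a loopless matroid, the closure of a connected
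set is connected.

\subsection{Positroids and connectivity}

The next result is one direction of Bonin's characterization of
positroid orders \cite[Theorem 3.2]{bonin}.

\begin{thm}\label{thm:bonin}
  Let $F$ be a connected flat of a loopless matroid $M$, and let $K$ be
  a component of $M/F$.  In each positroid order for $M$, some cyclic
  interval contains $K$ and is disjoint from $F$.
\end{thm}

Direct sums and parallel connections of positroids are positroids (see
\cite{ARW} and \cite[Section 4]{bonin}), and hence so are $2$-sums.  By
\cite[Theorem 8.3.1]{oxley}, each excluded minor is therefore
$3$-connected.  It has at least four elements by Theorem \ref{thm:arw},
so it is simple and cosimple.

\subsection{Flacets in $3$-connected matroids}

In this subsection, $M$ is $3$-connected and $n\geq 4$.  A flacet $F$
has two \emph{sides}: the \emph{low} side $F$ and the \emph{high} side
$E-F$.  We regard each side as attached to its flacet, so it has a
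definite type.  For a side $X$, set $M_X=M|X$ if $X$ is low, and
$M_X=M/(E-X)$ if $X$ is high.  The high sides of $M$ are the low sides
of $M^*$.  Thus, low sides are unions of circuits, high sides are unions
of cocircuits, and every side has at least three elements.

Let $X$ be the side of a flacet that contains an element $e$.  We say
that $e$ \emph{cuts} the flacet, or either of its sides, \emph{under
  deletion} if $M_X\del e$ is disconnected, and \emph{under contraction}
if $M_X/e$ is disconnected.  For instance, a circuit-hyperplane is cut
under deletion by just the elements in it, and under contraction by just
the others.

\begin{lemma}\label{lem:minor}
  The flacets of $M\del e$ are the sets $F-e$ where $F$ is a flacet of
  $M$ that $e$ does not cut under deletion.  The same holds for $M/e$
  and contraction.
\end{lemma}

\begin{proof}
  Both minors are connected, and by duality it suffices to treat
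  deletion.  If $e$ is in a flacet $F$, then $e\in\cl(F-e)$, so
  $(M\del e)/(F-e)=M/F$.  It follows that the listed sets are flacets of
  $M\del e$.  Conversely, let $F'$ be a flacet of $M\del e$, and let
  $F=\cl_M(F')$, which is connected.  If $e\in F$, then
  $M/F=(M\del e)/F'$.  If $e\notin F$, then $(M/F)\del e$ is connected
  and $e$ is neither a loop nor a coloop of $M/F$.  In both cases, $F$
  is a flacet that $e$ does not cut under deletion.
\end{proof}

When a side is cut, its pieces give sides of $M$ itself.

\begin{lemma}\label{lem:pieces}
  Let $X$ be a side, and assume that $e\in X$ and $M_X\del e$ is
  disconnected.
  \begin{itemize}
  \item[\emph{(1)}] If $X$ is low, then each circuit of $M|X$ that
    contains $e$ meets all components of $M_X\del e$, and each such
    component with at least two elements is a low side.
  \item[\emph{(2)}] If $X$ is high, then $K\cup e$ is a high side for
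    each nonempty union $K$ of components of $M_X\del e$.
  \end{itemize}
\end{lemma}

\begin{proof}
  For part (1), let $G$ be a component of $(M|X)\del e$ and let
  $G'=X-G-e$.  Then $r(X)=r(G)+r(G')$.  Since $X$ is connected,
  $e\notin\cl(G')$, which proves the first assertion.  For $y\in G'$,
  take a circuit $C\subseteq X$ that contains $e$ and $y$.  The set
  $C\cap G'$ is independent in $M/G$, so $C-G$ is a single circuit of
  $M/G$.  Thus, $X-G$ lies in one component of $M/G$.  So does $E-X$,
  since $M/X$ is connected.  If these components differed, then the
  complement of $X-G$ in $E$ would have rank $r-r(G')$.  Since
  $r(X-G)=r(G')+1$, this would give a $2$-separation of $M$.  Hence
  $M/G$ is connected.

  We prove the dual of part (2).  Let $F$ be a flacet with $e\in F$, and
  let $K$ be a nonempty union of components of $(M|F)/e$.  Each $y\in K$
  is in a circuit $C\subseteq F$ with $e\in C$, and $C\subseteq K\cup e$
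  since $C-e$ is a circuit of $M/e$.  Thus, $K\cup e$ is connected.  The
  set $E-F$ lies in one component of $M/(K\cup e)$.  Any other component
  $J$ is a union of components of $(M|F)/e$, so
  $$r(E-J)=r-r(J\cup e)+1\leq r-r(J)+1.$$
  By $3$-connectivity, $|J|=1$.  However, $J\cup e$ is connected, as
  just shown, and $M$ is simple.  So there is no such $J$, and $K\cup e$
  is a flacet.
\end{proof}

\subsection{Rings and tripods}

Let $\mathcal{S}$ be a family of subsets of a finite set, and assume
that $\mathcal{S}$ is closed under complementation.  The \emph{trace} of
a set $A$ on a set $R$ is $A\cap R$.
\begin{itemize}
\item A \emph{$k$-ring}, for $k\geq 3$, consists of a set
  $R=\{f,x_1,\ldots,x_k\}$ of $k+1$ elements and sets
  $A_1,\ldots,A_k\in\mathcal{S}$ with $A_i\cap R=\{x_i,x_{i+1}\}$.
  Indices are taken modulo $k$.  We call $f$ the \emph{center} and $k$
  the \emph{length}.
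\item A \emph{tripod} consists of a set
  $R=\{y_1,y_2,y_3,z_1,z_2,z_3\}$ of six elements and four sets in
  $\mathcal{S}$ whose traces on $R$ are $\{y_1,z_1\}$, $\{y_2,z_2\}$,
  $\{y_3,z_3\}$, and $\{z_1,z_2,z_3\}$.
\end{itemize}
In both cases, the elements of $R$ are the \emph{roots} and the chosen
sets are the \emph{links}.  The next result is the circular form of
Tucker's theorem \cite{tucker}; see also Safe \cite{safe}.  (After we
adjoin an element that is in none of the sets and take suitable
complements, Tucker's three infinite families become rings, and his
other two configurations become tripods.)

\begin{thm}\label{thm:tucker}
  There is a cyclic order in which all sets in $\mathcal{S}$ are cyclic
  intervals if and only if $\mathcal{S}$ has no ring and no tripod.
\end{thm}

The rings and tripods of a connected matroid are those of the family of
its flacets and their complements.  They are the same for $M$ and $M^*$.
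By Theorem \ref{thm:arw}, a connected matroid is a positroid if and only
if it has none.

\section{Wreaths}\label{sec:wreath}

\begin{dfn}\label{dfn:wreath}
  A $3$-connected matroid $M$ is a \emph{wreath} if $E$ is the disjoint
  union of a nonempty set $D$, the \emph{hub}, and a cyclically ordered
  set $Z$ with $|Z|\geq 3$, for which
  \begin{itemize}
  \item[\emph{(W1)}] each flacet has a side, called its \emph{arc}, that
    is a cyclic interval of $Z$,
  \item[\emph{(W2)}] any two consecutive elements of $Z$ lie in a common
    arc, and
  \item[\emph{(W3)}] $Z$ is not the union of at most two arcs.
  \end{itemize}
  The wreath is \emph{critical} if, for each $e\in E$ with $D\ne\{e\}$,
  \begin{itemize}
  \item[\emph{(C1)}] there are two consecutive elements of $Z-e$ such
    that $e$ cuts, under deletion, every arc that contains both, and
  \item[\emph{(C2)}] there are two consecutive elements of $Z-e$ such
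    that $e$ cuts, under contraction, every arc that contains both.
  \end{itemize}
\end{dfn}

No flacet separates two elements of the hub, so these elements are
clones.  The dual of a wreath is a wreath with the same arcs, and
duality interchanges (C1) and (C2).

\begin{thm}\label{thm:critical}
  No wreath is a positroid.  A wreath is an excluded minor if and only
  if it is critical.
\end{thm}

\begin{proof}
  By (W2) and (W3), each arc misses at least two elements of $Z$.  Let
  $M'$ be $M$, $M\del e$, or $M/e$, and set $Z'=Z\cap E(M')$ and
  $D'=D\cap E(M')$.  Call an arc \emph{live} unless $e$ cuts it under
  the operation that gives $M'$; when $M'=M$, all arcs are live.  By
  Lemma \ref{lem:minor}, the flacets of $M'$ are, up to complementation,
  the traces on $Z'$ of the live arcs.  If $D'=\emptyset$, then the
  order on $Z$ is a positroid order for $M'$.  Assume that
  $D'\ne\emptyset$.  It suffices to show that $M'$ is a positroid if and
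  only if some two consecutive elements of $Z'$ lie in no common live
  arc.  If there are two such elements, then inserting $D'$ between them
  gives a positroid order.

  Otherwise, let $A_1,\ldots,A_k$ be a minimal family of live arcs such
  that each consecutive pair of $Z'$ lies in one of them.  If $e\in Z$,
  then any arc that contains both neighbors of $e$ also contains $e$.
  So the union of the family is $Z$, and $k\geq 3$.  Each $A_i$ contains
  a consecutive pair $g_i$ that no other $A_j$ contains, and we may
  assume that $g_1,\ldots,g_k$ occur in this cyclic order.  Splitting
  $Z'$ in the middle of each $g_i$ gives nonempty intervals
  $I_1,\ldots,I_k$, where $g_i$ joins $I_i$ to $I_{i+1}$.  Then
  $A_i\cap Z'$ consists of a nonempty final segment of $I_i$ and a
  nonempty initial segment of $I_{i+1}$.  Each consecutive pair in $I_i$
  thus lies in $A_{i-1}$ or $A_i$, so these two arcs share some
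  $x_i\in I_i$.  With any element of $D'$ as center, we get a ring of
  $M'$.
\end{proof}

The free extension of the rank-$3$ truncation of a whirl is a critical
wreath; the hub is the new point and the arcs are the $3$-point lines.
The next example shows that the hub need not be free, and that low and
high arcs can occur together.

\begin{example}
  Fix $m\geq 2$, and let $Z$ consist of the following elements, in this
  cyclic order:
  $$u_0,v_1,u_1,\ldots,v_m,u_m,a_1,a_2,a_3,b_1,b_2,b_3.$$
  Let $M$ be the rank-$4$ matroid on $Z\cup f$ whose proper nonempty
  cyclic flats are the lines $\{u_{i-1},v_i,u_i\}$, the plane $W$ that
  consists of these lines and $f$, and the circuit-hyperplanes
  $H_a=\{u_m,a_1,a_2,a_3\}$ and $H_b=\{b_1,b_2,b_3,u_0\}$.  It is a
  wreath with hub $\{f\}$.  The lines, $H_a$, and $H_b$ are low arcs,
  and $E-W$ is a high arc.  If $e$ is on a line, then the other two
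  points of that line give (C1).  If $e=a_j$, then $u_m$ and its
  successor in $Z-e$ give (C1), and the case $e=b_j$ is symmetric.  The
  pair $\{u_m,a_1\}$ gives (C2) if $e\notin H_a$, and $\{b_3,u_0\}$
  gives (C2) otherwise.  Thus, $M$ is an excluded minor.  \hfill$\circ$
\end{example}

\section{A characterization of the large excluded minors}\label{sec:main}

\begin{thm}\label{thm:main}
  Assume that $M$ satisfies one of the following conditions:
  \begin{itemize}
  \item[\emph{(1)}] $n\geq 4\,r(M)-2$,
  \item[\emph{(2)}] $n\geq 4\,r(M^*)-2$, or
  \item[\emph{(3)}] $M$ is connected and, for each set of at most four
    flacets, there is a cyclic order in which all of them are cyclic
    intervals.
  \end{itemize}
  Then $M$ is an excluded minor for the class of positroids if and only
  if it is a critical wreath.
\end{thm}

By Theorem \ref{thm:critical}, we need only show that an excluded minor
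that satisfies one of these conditions is a wreath.  Condition (3) says
that $M$ has no tripod, no $3$-ring, and no $4$-ring.  The first
subsection shows that, for an excluded minor, (1) implies (3); by
duality, so does (2).  The second shows that an excluded minor that
satisfies (3) is a wreath.

\subsection{Bounds on the number of elements}

Fix a ring or tripod of an excluded minor $M$, with root set $R$.  Let
$A$ be a link, let $e\in E-R$, and let $X$ be whichever of $A$ and $E-A$
contains $e$.  We call $e$ \emph{essential} for $A$ if $R\cap X$ is not
contained in one component of $M_X\del e$.  In that case, $e$ cuts $A$
under deletion.

\begin{lemma}\label{lem:essential}
  Each element of $E-R$ is essential for some link.  The elements that
  are essential for a link $A$, together with any one root in $A$ and
  any one root in $E-A$, form an independent set.  In particular, at
  most $r-2$ elements are essential for $A$.
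\end{lemma}

\begin{proof}
  Let $F$ be the flacet of which $A$ is a side.  Assume that $e\in E-R$
  is not essential for $A$.  Then $R\cap F$ lies in a connected flat
  $F'\subseteq F-e$ of $M\del e$.  Also, $R-F$ lies in one component of
  $(M\del e)/(F-e)$, and so in one component of $(M\del e)/F'$.  By
  Theorem \ref{thm:bonin}, each positroid order for $M\del e$ induces an
  order on $R$ in which $A\cap R$ is a cyclic interval.  By Theorem
  \ref{thm:tucker}, this cannot hold for all links, which proves the
  first assertion.

  Let $X$ be either side of $F$, and fix $x\in R\cap X$.  We claim that
  $M_X$ has a connected set $U$ for which
  \begin{equation}\label{eq:U}
    R\cap X\subseteq U \quad\text{and}\quad (U-R)\cup x \text{ is
      independent in } M_X.
  \end{equation}
  Start with $U=\{x\}$.  If some $y\in R\cap X$ is not in $U$, take a
  circuit $C$ of $M_X$ with $x,y\in C$, and a circuit $C'$ of $M_X/U$
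  with $y\in C'\subseteq C-U$.  Since $C'$ is independent in $M_X$, it
  lies in a circuit of $M_X$ that meets $U$ and is contained in
  $U\cup C'$.  Thus, $U\cup C'$ is connected.  Since $C'-y$ is
  independent in $M_X/U$, replacing $U$ by $U\cup C'$ preserves the
  second condition in (\ref{eq:U}).  Repeating this proves the claim.
  All elements of $X$ that are essential for $A$ lie in $U$, so applying
  the claim to $M|F$ and $M/F$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:size}
  Let $M$ be an excluded minor.  If $M$ has a $k$-ring, then
  $n\leq k(r-1)+1$.  If $M$ has a tripod, then $n\leq 4r-3$.
\end{lemma}

\begin{proof}
  Lemma \ref{lem:essential} gives $n\leq k+1+k(r-2)$ for a $k$-ring, and
  $n\leq 4r-2$ for a tripod.  Assume that $M$ has a tripod and
  $n=4r-2$, so each link has $r-2$ essential elements.  By symmetry, we
  may assume that the flacet $F$ of the fourth link has trace
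  $\{z_1,z_2,z_3\}$.  By (\ref{eq:U}), at most $r(F)-1$ of its essential
  elements are in $F$ and at most $r-r(F)-1$ are in $E-F$, so equality
  holds in both.  Thus, the connected set $U\subseteq F$ in (\ref{eq:U})
  consists of $z_1,z_2,z_3$ and $r(F)-1$ essential elements, and it has
  nullity two.

  It follows that $M|U$ has at least three series classes, and its
  circuits are their complements in $U$.  None of these circuits
  contains $z_1,z_2,z_3$, since it would then contain all essential
  elements in $F$ and so equal $U$.  Hence there are three series
  classes $S_1,S_2,S_3$, with $z_i\in S_i$.  Since $M$ is simple, we may
  assume that $|S_1|,|S_2|\geq 2$.  For $i\in\{1,2\}$, pick
  $e_i\in S_i-z_i$, and let $G_i$ be the component of $(M|F)\del e_i$
  that contains the circuit $U-S_i$.  It is a side by Lemma
  \ref{lem:pieces}, and $z_i\notin G_i$ since $e_i$ is essential.  Now
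  $G_1$, $G_2$, and the complement of the third link form a $3$-ring on
  $\{z_1,z_2,z_3,y_3\}$ with center $y_3$.  This gives the contradiction
  $n\leq 3r-2$.
\end{proof}

\subsection{Excluded minors with no tripod and no short ring}\label{ssec:long}

In this subsection, $M$ is an excluded minor with no tripod, no
$3$-ring, and no $4$-ring.  The same is then true of $M^*$.  We will
take the hub to be the set of elements outside the links of a shortest
ring.  The main task is to show that every ring has its center in this
set.

For $Y\subseteq E$, call a ring \emph{$Y$-optimal} if its center is in
$Y$, its length is least among all such rings, and, subject to that, the
sum of the sizes of its links is greatest.  A set is \emph{short} for a
ring if the links that it meets are consecutive and there are at most
three of them.  All rings have length at least five, so a short set
contains at most two of the roots $x_i$.

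\begin{lemma}\label{lem:ring}
  Let $A_1,\ldots,A_k$ be the links of a $Y$-optimal ring, and let $N$
  be their union.
  \begin{itemize}
  \item[\emph{(1)}] Links that are not consecutive are disjoint.  Thus,
    any element of $A_{i-1}\cap A_i$ can serve as $x_i$, and any element
    of $Y-N$ can serve as the center.
  \item[\emph{(2)}] If a side $A$ avoids some element of $Y-N$ and meets
    two consecutive links, then it meets their intersection.
  \item[\emph{(3)}] If a side $A$ avoids some element of $Y-N$ and does
    not contain $N$, then $A$ is short and does not properly contain a
    link.
  \item[\emph{(4)}] No side is contained in $Y-N$.
  \end{itemize}
\end{lemma}

\begin{proof}
  For part (1), assume that $y$ is in two links that are not
  consecutive.  If $y$ is in all links, then the complements of $A_1$,
  $A_2$, and $A_4$ form a $3$-ring on $\{x_1,x_3,x_4,y\}$ with center
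  $y$.  Otherwise, there are $a$ and $b$ with $2\leq b-a\leq k-2$ such
  that $y$ is in $A_a$ and $A_b$ but in no link between them.  Then
  $A_a,\ldots,A_b$, with the roots $y,x_{a+1},\ldots,x_b$ and the same
  center, form a shorter ring.  Both outcomes are impossible.

  For parts (2) and (3), let $A$ avoid $f\in Y-N$.  If $A$ contains
  $y\in A_i$ and $y'\in A_{i+1}$ but misses $A_i\cap A_{i+1}$, then
  $A,A_i,A_{i+1}$ form a $3$-ring on $\{y,x_{i+1},y',f\}$.  This proves
  part (2).

  Assume that $A$ meets every link.  By part (2), we may take all $x_i$
  to be in $A$.  Fix $y\in N-A$.  If $y\in A_{i-1}\cap A_i$, then
  $A,A_{i-1},A_i$ form a $3$-ring on $\{x_{i-1},y,x_{i+1},f\}$.  If
  $A_i$ is the only link that contains $y$, then $A_{i-1}$, $A_{i+1}$,
  $E-A$, and $A_i$ form a tripod, with the traces
  $$\{x_{i-1},x_i\},\quad \{x_{i+2},x_{i+1}\},\quad \{f,y\},\quad
  \{x_i,x_{i+1},y\}.$$
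  Thus, under the hypotheses of part (3), $A$ misses some link.  Suppose
  that $A$ contains $y\in A_a$ and $y'\in A_b$, where
  $2\leq b-a\leq k-2$, and misses the links between these two.  Then
  $A,A_a,\ldots,A_b$, with the roots $y,x_{a+1},\ldots,x_b,y'$ and
  center $f$, form a ring of length $b-a+2$, so $b-a=k-2$.  Hence each
  maximal run of links that $A$ misses has at least $k-3\geq 2$ members,
  and so $A$ is short.  If $A$ properly contained a link, then it could
  replace that link, contrary to optimality.  This proves part (3).

  For part (4), assume that $X\subseteq Y-N$ is a side.  By duality, we
  may assume that $X$ is low.  Fix $e\in X$ and use another element of
  $X$ as the center.  By Lemma \ref{lem:essential}, $M_B\del e$ is
  disconnected for some $B=E-A_i$.  Let $K$ be a component of
  $M_B\del e$ that meets $N$.  If $B$ is high, then $K\cup e$ is a side
  by Lemma \ref{lem:pieces}.  If $B$ is low, then, by the same lemma,
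  $K$ meets a circuit of $M|X$ through $e$, so $|K|\geq 2$ and $K$ is a
  side.  In each case we have a side that is properly contained in $B$
  and meets both $X$ and $N$.  Its complement contradicts part (3).
\end{proof}

Since $M$ is not a positroid, it has a ring.  Fix an $E$-optimal ring
$T$, with links $A_1,\ldots,A_k$ and center $f$, and set
$$Z=A_1\cup\cdots\cup A_k,\qquad D=E-Z.$$
By Lemma \ref{lem:ring}(4), no side contains $Z$.  So, by Lemma
\ref{lem:ring}(3), each side that avoids an element of $D$ is short for
$T$.  Two short sets cannot cover $x_1,\ldots,x_k$.  Therefore one side
of each flacet contains $D$ and the other is short for $T$.  We call the
short side an \emph{arc}.  Thus, the arcs are the sides that avoid $f$,
and no two arcs have union $Z$.

\begin{lemma}\label{lem:outer}
  Let $A$ and $G$ be disjoint arcs, with $G$ low.  If some $e\in G$ cuts
  $A$ under deletion, then some arc that properly contains $A$ meets
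  $G$.
\end{lemma}

\begin{proof}
  Let $B=E-A$, let $K$ be the component of $M_B\del e$ that contains
  $f$, and let $C\subseteq G$ be a circuit with $e\in C$.  We use Lemma
  \ref{lem:pieces}.  If $B$ is low, then $K$ meets $C$, so $K$ is a
  side, and $E-K$ is an arc that contains $A\cup e$.  If $B$ is high,
  then $K\cup e$ and $B-K$ are high sides.  Thus, $E-K-e$ is an arc that
  properly contains $A$.  Also, $B-K$ contains a cocircuit through $e$.
  That cocircuit contains a second element of $C$, and this element is
  in $E-K-e$.
\end{proof}

\begin{lemma}\label{lem:center}
  No ring has its center in $Z$.
\end{lemma}

\begin{proof}
  Otherwise, let $T'$ be a $Z$-optimal ring, let $N'$ be the union of
  its links, and let $f'$ be its center.  We may assume that $f'\in A_0$,
  where $A_0=A_k$.  We will find a circuit, far from $f'$, whose elements
  cannot all be roots or essential for links.

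  By Lemma \ref{lem:ring}(4) for $T'$, every link of $T$ meets $N'$.
  Each arc misses some link of $T$, so no arc contains $N'$.  Neither
  does $B=E-A_0$.  Lemma \ref{lem:ring}(3) for $T'$ now shows that $B$
  is short for $T'$, and that
  \begin{equation}\label{eq:star}
    \text{each arc that properly contains a link of $T'$ contains $f'$.}
  \end{equation}

  We claim that some link $G$ of $T$ is disjoint from all arcs that
  contain $f'$.  These arcs meet $A_0$ and are short for $T$, so if
  $k\geq 6$, we can take $G=A_3$.  If $k=5$, then no arc meets all of
  $A_0$, $A_2$, and $A_3$.  If arcs $A$ and $A'$ both contained $f'$ and
  met $A_2$ and $A_3$ respectively, then $A,A_2,A_3,A'$ would form a
  $4$-ring with center $f$.  So we can take $G$ to be one of $A_2$ and
  $A_3$; let $G'$ be the other.  In all cases, $G\subseteq B$.  By
  duality, we may assume that $G$ is low.

  If $B$ meets three links of $T'$, then, by Lemma \ref{lem:ring}(2), we
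  can replace the middle one by $B$.  Let $T''$ be the resulting ring,
  and let $T''=T'$ if $B$ meets fewer links.  In $T''$, links that are
  not consecutive are disjoint, the links that meet $B$ form a run of at
  most three, and all other links lie in $A_0$.  Each link of $T''$ is
  of one of two kinds:
  \begin{itemize}
  \item[(a)] the complement of an arc that contains $f'$, or
  \item[(b)] an arc that is a link of $T'$.
  \end{itemize}
  A link of kind (b) that meets $B$ is at an end of the run.  So it has
  a neighbor that lies in $A_0$, and one of its two roots is in $A_0$.

  We next show that at most one link of kind (b) meets $G$.  Assume that
  two of them, $L$ and $L'$, do.  Since these arcs also meet $A_0$, we
  have $k=5$, and both miss $G'$.  If the run has three links, then $L$
  and $L'$ are disjoint, so $A_0,L,G,L'$ form a $4$-ring with center
  $f$.  Otherwise, $T''=T'$ and $N'\subseteq A_0\cup L\cup L'$, so $G'$
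  misses $N'$.  Both outcomes are impossible.

  By Lemma \ref{lem:outer} and the choice of $G$, no element of $G$ cuts
  a link of kind (a) under deletion.  With (\ref{eq:star}), the same
  holds for each link of kind (b) that misses $G$.  Choose the roots of
  $T''$ so that the root shared by two links of kind (a), if there is
  such a pair, is $f$.  Then each root in $G$ lies in a link of kind
  (b).  It follows that $G$ contains at most one root, and that its
  elements are essential for at most one link.  By Lemma
  \ref{lem:essential}, all elements of $G$ other than that root are
  essential for this one link, and hence $G$ is independent.  This is
  impossible since $G$ is a low side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  By Theorem \ref{thm:critical}, Lemma \ref{lem:size}, and duality, it
  remains to show that the matroid $M$ of this subsection is a wreath.
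  Consider the arcs and their complements in $Z$.  A ring or tripod of
  this family would give one of $M$ with all roots in $Z$, contrary to
  Lemma \ref{lem:center} or our assumption on $M$.  By Theorem
  \ref{thm:tucker}, some cyclic order on $Z$ satisfies (W1).  If (W2)
  failed for two consecutive elements, then inserting $D$ between them
  would give a positroid order for $M$.  We noted above that (W3) holds.
\end{proof}

\section{The excluded minors of a fixed rank}\label{sec:rank}

Recall that the \emph{principal extension} $P+_If$ of a matroid $P$ is
the single-element extension in which, for $X\subseteq E(P)$, the
element $f$ is in the closure of $X$ if and only if
$I\subseteq\cl_P(X)$.

\begin{thm}\label{thm:principal}
  Let $M$ be an excluded minor with $n\geq 8r^2$.  Then $M$ is a
  critical wreath whose hub is a single element $f$.  The order on $Z$
  is a positroid order for $P=M\del f$, and $M=P+_If$ for some cyclic
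  interval $I$ of $Z$.
\end{thm}

\begin{proof}
  We keep the notation of Section \ref{ssec:long}.  Lemma
  \ref{lem:size} gives $k>8r$.  Take a maximal family of pairwise
  disjoint high arcs.  It has at most $r$ members since each contains a
  cocircuit.  Every high arc meets a member, and the arcs that meet a
  given member meet only links in a run of seven.  Thus, at most $8r$
  pairs of consecutive links include a link that meets a high arc.  So,
  for some $i$, the cyclic interval $I=A_i\cup A_{i+1}$ meets no high
  arc.  Both $A_i$ and $A_{i+1}$ are then low, so $I$ is connected.

  If $F$ is a proper connected flat with $|F|\geq 2$, then each
  component $K$ of $M/F$ is a high side.  Indeed, $M/(E-K)=(M/F)|K$ is
  connected, and $|K|\geq 2$ since $M/F$ has no loops or coloops.  Also,
  $M|(E-K)$ is connected, since a component $J$ disjoint from $F$ would
  satisfy
  $$r(J)=r(E-K)-r(E-K-J)=r-r(E-J).$$

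  If $f\notin\cl(I)$, then applying this to $F=\cl(I)$ and the component
  that contains $f$ gives an arc that contains $I$.  That arc meets four
  links, which is impossible.  So $f\in\cl(I)$.  If $F$ is a proper
  connected flat with $|F|\geq 2$ and $f\in F$, then the components of
  $M/F$ are high arcs, so $I\subseteq F$.  Hence the closure of each
  circuit through $f$ contains $I$, and so $M=(M\del f)+_If$.

  Assume that $|D|\geq 2$.  Use another element of $D$ as the center of
  $T$.  By Lemma \ref{lem:essential}, $M_B\del f$ is disconnected for
  some side $B\supseteq D$.  If $B$ is low, then $I$ lies in one
  component of $M_B\del f$, and $I\cup f$ contains a circuit through
  $f$, contrary to Lemma \ref{lem:pieces}(1).  If $B$ is high, then
  Lemma \ref{lem:pieces}(2) gives two sides whose intersection is
  $\{f\}$, yet both must contain $D$.  Thus, $D=\{f\}$.  The order on
  $Z$ is a positroid order for $M\del f$ by (W1) and Lemma
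  \ref{lem:minor}.
\end{proof}

Principal extension preserves representability over an infinite field,
which gives the next result.

\begin{cor}
  In each rank, all but finitely many excluded minors are representable
  over $\mathbb{R}$.
\end{cor}

Theorem \ref{thm:principal} also lets us write the large excluded minors
as words.  By \cite[Section 6]{post}, the rank-$r$ matroids on
$\{1,\ldots,m\}$ for which the usual order is a positroid order
correspond to Le-diagrams.  These are certain fillings, by $0$ and $+$,
of Young diagrams in an $r$ by $m-r$ rectangle.  The elements are the
steps of the boundary path; the $r$ vertical steps are sources and the
others are sinks.  The steps and the boxes filled by $+$ are the
vertices of a directed graph whose edges join successive vertices in the
rows and columns.  An $r$-set $B$ is a basis if and only if there are
vertex-disjoint paths from the sources outside $B$ to the sinks in $B$.
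Encode a pair $(P,I)$ by a word with one letter for each element.  The
letter records whether the element is in $I$, whether it is a source,
and, for a sink, the filling of its column.  For fixed $r$, the alphabet
is finite.

\begin{cor}
  Given $r$, one can construct a finite automaton such that the matroids
  $P+_If$ encoded by the words that it accepts are, up to isomorphism,
  exactly the excluded minors of rank $r$ with at least $8r^2$ elements.
\end{cor}

\begin{proof}
  By B\"uchi's theorem \cite{buchi}, from a sentence in the monadic
  second-order logic of words one can construct a finite automaton that
  accepts just the words that satisfy it.  Being the code of a
  Le-diagram is expressible in this logic.  The graph above has at most
  $r+1$ vertices for each letter, and its edges are definable, so the
  bases of $P$ are definable.  Hence, for each $j\leq r$, so are the
  sets of rank $j$ in $P+_If$.  Therefore $3$-connectivity, flacets,
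  cuts, and all conditions in Definition \ref{dfn:wreath} are
  expressible.  Take the sentence that says that $P+_If$ has at least
  $8r^2$ elements and is a critical wreath with hub $\{f\}$ and the
  given cyclic order.  Theorems \ref{thm:critical} and
  \ref{thm:principal} complete the proof.
\end{proof}

\section{Some excluded minors that are not wreaths}\label{sec:examples}

Any family of $r$-sets in which no two share more than $r-2$ elements is
the family of circuit-hyperplanes of a sparse paving matroid.  The two
such matroids below are $3$-connected, and their flacets are their
circuit-hyperplanes.  By Lemma \ref{lem:minor}, deleting $e$ keeps just
the flacets that avoid $e$, and contracting $e$ keeps just those that
contain $e$.  The first example, which is in one of Park's families
\cite[Theorem 3.1]{park}, shows that the bound in Theorem \ref{thm:main}
is sharp.

\begin{example}
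  Fix $r\geq 3$.  Let $H_1$, $H_2$, and $H_3$ be disjoint $r$-sets, and
  let $H$ be an $r$-set that meets each of them in one element.  Let $M$
  be the sparse paving matroid on their union that has these four
  circuit-hyperplanes, so $n=4r-3$.  The four flacets form a tripod.
  Any three of them are cyclic intervals in some order, and each
  single-element minor keeps at most three.  So $M$ is an excluded
  minor.  Say that two flacets \emph{cross} if each side of one meets
  each side of the other.  Consecutive links of a ring come from flacets
  that cross.  No two of $H_1,H_2,H_3$ cross, so $M$ has no ring.  By
  the proof of Theorem \ref{thm:critical}, every wreath has a ring, so
  $M$ is not a wreath.  \hfill$\circ$
\end{example}

In a wreath, the flacets become cyclic intervals once a single set of
clones is ignored.  The last example shows how badly this can fail for
excluded minors with $n=2r$.

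\begin{example}
  Let $r\geq 4$ be even and let $E=\mathbb{Z}/2r\mathbb{Z}$.  For
  $i\in\{0,2,\ldots,r-2\}$, set
  $$P_i=\{i+1,\ldots,i+r\},\qquad
  Q_i=\{i+r\}\cup\{i+r+2,\ldots,i+2r\}.$$
  No two of these sets share more than $r-2$ elements; let $M$ be the
  sparse paving matroid that they define.  On
  $R_i=\{i,i+1,i+r,i+r+1\}$, the traces of $P_i$ and $Q_i$ are
  $\{i+1,i+r\}$ and $\{i,i+r\}$.  For $j\ne i$, one side of $P_j$ has
  trace $\{i,i+1\}$.  So each $R_i$ is the root set of a $3$-ring.

  Consider $M\del e$ or $M/e$.  If $e\in\{i+r,i+r+1\}$, then $P_i-e$ and
  $Q_i-e$ are complementary; otherwise, the minor keeps just one of
  $P_i$ and $Q_i$.  Start with the usual cyclic order, transpose $i+r$
  and $i+r+1$ whenever $Q_i$ is kept, and remove $e$.  The result is a
  positroid order for the minor, so $M$ is an excluded minor.  Its sets
  of clones have at most two elements.  However, the sets $R_i$ are
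  disjoint, so at least $n/4$ elements must be ignored before the traces
  of all flacets can be cyclic intervals in one order.  \hfill$\circ$
\end{example}

\end{document}
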